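\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\X{\mathbb X}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\Rt{\mathcal R}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}

\title{Exact convergence rate for Nearest Neighbour matching:\\ joint regularity and perimeter of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching estimators replace a missing outcome by the mean outcome of the $k$ nearest of $n$ labelled observations. Their variance is parametric, so their accuracy is decided by their bias. We find the worst-case order of this bias in every dimension $d$ when the regression function, the source density and the target density have H\"older exponents $\alpha\le2$, $s\le1$ and $t\le1$. It is $k/n$ to the power $\min\{2,\alpha+s,\alpha+t,1+s+t\}/d$, times a logarithm on an explicit critical set. The rate $(k/n)^{2/d}$, obtained by Viel, Truquet and Yamane for a twice differentiable regression function, thus holds for a Lipschitz one when the densities are Lipschitz. Under the usual thickness condition, finite perimeter of the support is necessary and sufficient for this rate to hold for all bounded target densities. We also compute the leading constant, boundary term included. For treatment effects, matching without bias correction is efficient as soon as the regression functions and the densities have exponents $\alpha,\beta\le1$ with $\alpha+\beta>d/2$.
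\end{abstract}

\noindent\textbf{Keywords:} $k$-nearest neighbours, covariate shift, average treatment effect, boundary bias, finite perimeter.

\section{Introduction}

Many statistical problems ask for the mean of an outcome in a population where it has not been recorded. Under covariate shift (Shimodaira, 2000), one observes i.i.d.\ pairs $(X_i,Y_i)$, $1\le i\le n$, with $X_i\sim P$ on $\R^d$. One also observes an independent i.i.d.\ sample $X_j^*\sim Q$, $1\le j\le m$, whose labels are missing but follow the same conditional law. For a given function $h$, the target is $e(h):=\int g\,dQ$, where $g(x):=\E[h(X,Y)\mid X=x]$. Estimating an average treatment effect amounts to two such problems, in which the treated and the controls take turns as source and target.

Let $I_k(x)$ index the $k$ Euclidean nearest neighbours of $x$ among the $X_i$. The matching estimator and its conditional bias are
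\[
\hat e(h):=\frac1{mk}\sum_{j=1}^m\sum_{i\in I_k(X_j^*)}h(X_i,Y_i),\qquad
B_n:=\int\frac1k\sum_{i\in I_k(x)}\big(g(X_i)-g(x)\big)\,dQ(x).
\]
The distance from a point to its matches is of order $\eps_n:=(k/n)^{1/d}$.

For a Lipschitz $g$, the classical bound is $B_n=O_P(\eps_n)$; see Abadie and Imbens (2006), Lin, Ding and Han (2023) and Portier, Truquet and Yamane (2024). For a smoother $g$ and fixed $k$, Abadie and Imbens (2006) reached the order $\eps_n^2$ by keeping $Q$ away from the boundary of the support of $P$. Viel, Truquet and Yamane (2025), hereafter VTY, replaced that restriction by two geometric conditions. Their main theorem states that
\begin{equation}\label{vty}
\E[B_n^2]\le C(k/n)^{\min\{4/d,\,3\}}
\end{equation}
when $g$ is $C^2$ and the source density is Lipschitz.

Other works modify the estimator or the setting. Abadie and Imbens (2011) subtract an estimate of the bias. Holzmann and Meister (2024) fit local polynomials and obtain the order $\eps_n^\alpha$ for a function $g$ of smoothness $\alpha$. Viel (2026) carries the order $\eps_n^\alpha$ over to unbounded supports and vanishing densities. For optimal matching without replacement on a cube, with $C^2$ functions and $C^1$ densities, Jin (2026) bounds the bias by $n^{-2/d}$ up to logarithms. None of these rates improves on $\eps_n^\alpha$. Rates in which two smoothness indices add up are known for cross-fitted series estimators (Newey and Robins, 2018). We show that plain matching has them too.

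This paper makes four contributions.
\begin{enumerate}
\item We determine the worst-case order of $\E[B_n]$ and $\E[B_n^2]$ over the whole H\"older scale, in every dimension, logarithms included (Theorems~\ref{upper} and~\ref{lower}). The setting of \eqref{vty} is one point of this scale. There the geometric assumption is weakened, and the bound is improved for $d=1$.
\item We compute the leading constant for all $k=o(n)$, with the contribution of the boundary (Theorem~\ref{expansion}).
\item We prove that matching is efficient for the average treatment effect under much weaker smoothness, and we find the exact range of admissible $k$ in the smooth case (Theorem~\ref{ate}).
\item We characterise the domains on which the second-order rate holds (Theorem~\ref{geom}), and we find the price of dropping the thickness condition (Proposition~\ref{thin}).
\end{enumerate}

Section~\ref{S2} contains the results on the bias, Section~\ref{S3} treats treatment effects and Section~\ref{S4} the geometry. Section~\ref{S5} concludes. The proofs are in Section~\ref{S6}, and they rely on five lemmas placed in the Appendix.

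\section{Exact order of the bias of matching estimators}\label{S2}

\subsection{Notation and assumptions}

We write $B(x,r)$ for closed balls, $|A|$ for Lebesgue measure, $\omega_d:=|B(0,1)|$, and $\hat\tau_\ell(x)$ for the distance from $x$ to its $\ell$th nearest neighbour. We take $1\le k<n$; for $k=n$ the bias bounds are trivial. For $0<\alpha\le1$, $\|g\|_{C^\alpha}$ is the sum of $\sup|g|$ and the $\alpha$-H\"older constant of $g$ on $\R^d$. For $1<\alpha\le2$, it is $\sup|g|+\|\nabla g\|_{C^{\alpha-1}}$. Thus $\alpha=1$ means Lipschitz.

Fix $\alpha\in(0,2]$ and $s,t\in[0,1]$. The first three assumptions below follow VTY.
\begin{itemize}
\item[(X1)] The set $\X\subset\R^d$ is compact.
\item[(X2)] For some $c_0>0$, $|B(x,r)\cap\X|\ge c_0|B(x,r)|$ whenever $x\in\X$ and $r\le\diam\X$.
\item[(X3)] $P$ and $Q$ have densities $p$ and $q$ that vanish outside $\X$. On $\X$, $0<\underline p\le p\le\bar p$ and $q\le\bar q$.
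\item[(G)] $Q(\{x:x+u\notin\X\})\le L\|u\|$ for all $u\in\R^d$.
\item[(H)] $\|g\|_{C^\alpha}\le L$, and for $x,y\in\X$,
$|p(x)-p(y)|\le L\|x-y\|^s$ and $|q(x)-q(y)|\le L\|x-y\|^t$.
\end{itemize}

\paragraph{Note.} An exponent $s=0$ or $t=0$ imposes no regularity. VTY work with $(\alpha,s,t)=(2,1,0)$ and a condition (A), which they show to be equivalent to $Q(\{x:\dist(x,\X^c)\le r\})=O(r)$. Hence (A) implies (G). Condition (G) also holds whenever $\X$ has finite perimeter, that is, $|(\X+u)\setminus\X|=O(\|u\|)$.

\medskip
Two observations drive the proofs. For $\eps\in(0,1]$, let $r_\eps(x)$ be the least $r$ with $P(B(x,r))=\eps^d$. Let $\nu_x$ be the restriction of $\eps^{-d}P$ to $B(x,r_\eps(x))$, and set
\begin{gather*}
Z(x):=\int(z-x)\,d\nu_x(z),\qquad D(x):=\int\|z-x\|^2\,d\nu_x(z),\\
b(\eps):=\iint\big(g(z)-g(x)\big)\,d\nu_x(z)\,dQ(x).
\end{gather*}
First, $\E[B_n]=\E[b(T)]$ for a random scale $T$ of order $\eps_n$ (Lemma~\ref{mix}). This reduces all pairs $(k,n)$ to one deterministic problem. Second, the mean displacement is a gradient: $Z=-\frac12\nabla D$ (Lemma~\ref{grad}). The function $D$ is the squared distance to a measure of Chazal, Cohen-Steiner and M\'erigot (2011), to whom this identity is due. It lets us move a derivative from the source density to the target density. Integration by parts on a matching cost, together with the Efron--Stein inequality, also appears in Jin (2026) for matching without replacement.

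\subsection{Rate for the bias}

Set $\theta:=\min\{\alpha+s,\ \alpha+t,\ 1+s+t\}$ and, for $0<\eps\le1$,
\[
\Rt(\eps):=\begin{cases}\eps^2\log(e/\eps)&\text{if $\theta=2$ and $(\alpha,s,t)\notin\mathbb Z^3$},\\ \eps^{\min\{\theta,2\}}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{upper}
Under (X1)--(X3), (G) and (H), for all $1\le k<n$,
\[
|\E[B_n]|\le C\,\Rt(\eps_n),\qquad \E[B_n^2]\le C\Big(\Rt(\eps_n)^2+\frac{\eps_n^{2\min\{\alpha,1+t\}}}n\Big).
\]
The constant $C$ depends only on $d,\alpha,s,t$, $\diam\X$ and the constants in the assumptions.
\end{theorem}

No part of these bounds can be improved, even away from the boundary.

\begin{theorem}\label{lower}
Fix $d,\alpha,s,t$ and let $\X=[-4,4]^d$. There are positive constants $\underline p,\bar p,\bar q,L,c,\eps_0$ such that, whenever $\eps_n\le\eps_0$,
\[
\sup|\E[B_n]|\ge c\,\Rt(\eps_n),\qquad \sup\E[B_n^2]\ge c\Big(\Rt(\eps_n)^2+\frac{\eps_n^{2\min\{\alpha,1+t\}}}n\Big).
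\]
The suprema run over the triples $(p,q,g)$ that satisfy (X3), (G) and (H), with $Q$ supported in $[-\pi,\pi]^d$.
\end{theorem}

\paragraph{Note.} The rate $\eps_n^2$ holds without a logarithm at the three points $(2,1,0)$, $(2,0,1)$ and $(1,1,1)$. The first is the setting of \eqref{vty}. The second requires no regularity of the source density. The third requires only a Lipschitz regression function, for which the classical bound is $\eps_n$.

The second term in the bound on $\E[B_n^2]$ matters only for $d=1$. At the point $(2,1,0)$ it shows that $(k/n)^3$ in \eqref{vty} should be replaced by $(k/n)^4+k^2/n^3$.

\paragraph{Note.} VTY also prove \eqref{vty} for a resampling estimator. Its bias is $B_n$ with $g(X_i)-g(x)$ replaced by $\Delta(x,X_i)-\Delta(x,x)$, where $\Delta(x,z):=\E[h(x,Y)\mid X=z]$ has two bounded derivatives in $z$. Inequality \eqref{drift} and Lemma~\ref{es} below give the bound of Theorem~\ref{upper} at $(2,1,0)$ for that estimator too.

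\medskip
We now turn to the leading constant. We write $q\in BV(\R^d)$ when the distributional gradient $Dq$ of $q$ on all of $\R^d$ is a finite measure. This measure includes the jump of $q$ at the boundary.

\begin{theorem}\label{expansion}
Suppose that (X1)--(X3) hold, that $g$ is twice continuously differentiable and that $q\in BV(\R^d)$. Then $\E[B_n^2]\le C\eps_n^4$ and $\Var(B_n)\le C\eps_n^3/n$.

Suppose also that $p^*(x):=\lim_{r\to0}P(B(x,r))/|B(x,r)|$ exists $|Dq|$-almost everywhere. Then, as $k/n\to0$,
\[
\E[B_n]=\mathcal C(p,q,g)\,\frac{\Gamma(k+1+2/d)}{\Gamma(k+1)}\,n^{-2/d}+o(\eps_n^2),
\]
where
\[
\mathcal C(p,q,g):=\frac{\omega_d^{-2/d}}{2(d+2)}\Big(d\int(p^*)^{-2/d}\,\nabla g\cdot Dq+(d+1)\int p^{-2/d}\Delta g\,dQ\Big).
\]
\end{theorem}

\paragraph{Note.} If $p\in BV(\R^d)$, then $p^*$ exists outside an $\mathcal H^{d-1}$-null set, and $|Dq|$ does not charge such sets (Ambrosio, Fusco and Pallara, 2000, Section~3.7). Suppose that $\X$ has a Lipschitz boundary with outer normal $\mathbf n$, and that $p,q$ are $C^1$ on $\X$. Then $p^*=p/2$ almost everywhere on $\partial\X$, and the bracket above equals
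\[
\int_\X p^{-2/d}\Big(\Delta g+2\,\frac{\nabla g\cdot\nabla p}p\Big)dQ-d\,(2^{2/d}-1)\int_{\partial\X}p^{-2/d}q\,\partial_{\mathbf n}g\,d\mathcal H^{d-1}.
\]
The first term is the one in Abadie and Imbens (2006) and in Theorem~2 of VTY. The latter result allows any bounded $q$, but needs an interior support, $k^{d+1}=o(n)$ and more smoothness of $p$ and $g$.

\subsection{Rate for the variance}

The variance needs no smoothness, and Theorem~\ref{upper} yields the mean squared error.

\begin{corollary}\label{mse}
Under the assumptions of Theorem~\ref{upper}, if $\Var(h(X,Y)\mid X)\le\bar\sigma^2$, then
\[
\E[(\hat e(h)-e(h))^2]\le C\big(\Rt(\eps_n)^2+m^{-1}+n^{-1}\big).
\]
\end{corollary}

\paragraph{Note.} Take $k=1$, $\alpha\le1$ and $s=t=\beta$. The rate is then parametric as soon as $\alpha+\beta\ge d/2$. Below this same threshold, Robins et al.\ (2009) proved that no estimator of a mean response with missing data is root-$n$ consistent. In their model, $\beta$ is the smoothness of the propensity score.

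\section{Application to average treatment effects}\label{S3}

Consider $N$ i.i.d.\ units $(X_i,W_i,Y_i)$ with $W_i\in\{0,1\}$ and $Y_i=Y_i(W_i)$. Let $\mu:=\E[Y(1)-Y(0)]$ and $g_w(x):=\E[Y(w)\mid X=x]$. Each unit is matched to its $k$ nearest neighbours in the other group, and $M_i$ counts the uses of unit $i$ as a match. The estimator of Abadie and Imbens (2006) is
\[
\hat\mu:=\frac1N\sum_{i=1}^N(2W_i-1)\Big(1+\frac{M_i}k\Big)Y_i .
\]
We make the following assumptions, with $\alpha\in(0,2]$ and $\beta\in[0,1]$.
\begin{itemize}
\item[(T1)] $\X$ satisfies (X1) and (X2) and has finite perimeter.
\item[(T2)] $W$ is independent of $(Y(0),Y(1))$ given $X$, and $p_w:=\Pb(W=w)>0$ for $w=0,1$.
\item[(T3)] Given $W=w$, $X$ has a density $f_w$ that vanishes outside $\X$. On $\X$ it is $\beta$-H\"older and bounded away from $0$ and $\infty$.
\item[(T4)] $\|g_w\|_{C^\alpha}<\infty$, and $\Var(Y(w)\mid X)$ is bounded.
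\end{itemize}
With $\eta(x):=\Pb(W=1\mid X=x)$, the efficiency bound of Hahn (1998) is the variance $\sigma^2$ of
\[
\psi_i:=g_1(X_i)-g_0(X_i)-\mu+\frac{W_i(Y_i-g_1(X_i))}{\eta(X_i)}-\frac{(1-W_i)(Y_i-g_0(X_i))}{1-\eta(X_i)}.
\]

\begin{theorem}\label{ate}
Assume (T1)--(T4), and let $k\to\infty$ with $k/N\to0$. With $\Rt$ computed at $(\alpha,\beta,\beta)$,
\[
\hat\mu-\mu=\frac1N\sum_{i=1}^N\psi_i+O_P(\Rt(\eps_N))+o_P(N^{-1/2}).
\]
In particular, $\sqrt N(\hat\mu-\mu)\Rightarrow\mathcal N(0,\sigma^2)$ if $\sqrt N\,\Rt(\eps_N)\to0$.

If $\beta=1$ and $g_0,g_1$ are twice continuously differentiable, the term $O_P(\Rt(\eps_N))$ can be replaced by $(\mathcal C_*+o_P(1))\eps_N^2$, where
\[
\mathcal C_*:=p_0p_1^{-2/d}\mathcal C(f_1,f_0,g_1)-p_1p_0^{-2/d}\mathcal C(f_0,f_1,g_0).
\]
\end{theorem}

\paragraph{Note.} An efficient choice of $k$ exists whenever $\min\{2,\alpha+\beta,1+2\beta\}>d/2$. For $d=3$, it is enough that $\alpha=\beta>3/4$, or that $\alpha=2$ and $\beta>1/4$. VTY require $\alpha=2$ and $\beta=1$. In the smooth case with $\mathcal C_*\ne0$, efficiency holds exactly when $k=o(N^{1-d/4})$. This excludes $d\ge4$, and for $d=1$ it extends the range $k=o(N^{2/3})$ of VTY to $k=o(N^{3/4})$.

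\section{Analysis of the geometric conditions}\label{S4}

Condition (A) bounds the volume of the \emph{inner} tube around the boundary. The bias is in fact governed by the \emph{outer} tube. The next result holds for each fixed domain.

\begin{theorem}\label{geom}
Assume (X1) and (X2). Let $p$ vanish outside $\X$ and be positive and Lipschitz on $\X$. For $0<\kappa\le1$, the following are equivalent.
\begin{itemize}
\item[(i)] $|\{y\notin\X:\dist(y,\X)\le r\}|=O(r^\kappa)$ as $r\to0$.
\item[(ii)] $|(\X+u)\setminus\X|=O(\|u\|^\kappa)$.
\item[(iii)] For every bounded density $q$ on $\X$ and every $g$ with $\|g\|_{C^2}<\infty$, $\sup_{k<n}\eps_n^{-1-\kappa}|\E[B_n]|<\infty$.
\item[(iv)] For $k=1$, every bounded density $q$ on $\X$ and every coordinate function $g$, $\E[B_n]=O(n^{-(1+\kappa)/d})$.
\end{itemize}
In particular, the second-order rate holds for all bounded target densities if and only if $\X$ has finite perimeter.
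\end{theorem}

The two tubes can differ greatly. A hole of radius $\rho\ll r$ adds about $r^d$ to the inner tube and only $\rho^d$ to the outer one. Theorem~\ref{geom} also applies to the concentric rings of VTY, once the origin is added. These satisfy (X2) and have infinite perimeter, so the second-order rate fails there for some bounded $q$.

It remains to examine (X2). It cannot be removed, and its removal costs exactly $1/d$ in the exponent.

\begin{proposition}\label{thin}
Assume (X1), (X3), (G), and (H) with $(\alpha,s,t)=(2,1,0)$, but not (X2). Then $|\E[B_n]|\le C\eps_n^{2-1/d}$.

Conversely, for each $(k,n)$ with $k/n$ small enough, there is an example with $\E[B_n]\ge c\,\eps_n^{2-1/d}$. It satisfies these assumptions and (A), with constants that do not depend on $k$ or $n$.
\end{proposition}

For $d\le3$ and fixed $k$, this is still $o(n^{-1/2})$.

\section{Conclusion}\label{S5}

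On compact supports, with a source density bounded below, the order of the matching bias is now known over the whole H\"older scale, and so is the geometry needed for the second-order rate. The lower bounds in Theorem~\ref{lower} and Proposition~\ref{thin} are worst-case statements about this estimator, with examples that depend on $(k,n)$. We have not treated unbounded supports or local polynomial matching. It is natural to ask whether the smoothness indices add up there as well.

\section{Proofs}\label{S6}

Throughout, $c$ and $C$ are positive constants that do not depend on $k,n,\eps$. The variable $T$ is that of Lemma~\ref{mix}, and $\|\cdot\|_{TV}$ is the total mass of a signed measure. We write
\[
w(f,\rho):=\sup_{\|y\|\le\rho}\|f(\cdot+y)-f\|_1 .
\]
By (X2) and (X3), there is $C_0\ge1$ such that $r\le C_0P(B(x,r))^{1/d}$ for $x\in\X$ and $r\le\diam\X$. In particular, $r_\eps\le C_0\eps$ on $\X$.

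\subsection{Proof of Theorem \ref{upper}}

We first show that $|b(\eps)|\le C\Rt(\eps)$ for all $\eps\in(0,1]$.

\emph{Step 1: removing the boundary.} Extend $p|_\X$ to $\tilde p:\R^d\to[\underline p,\bar p]$ with $|\tilde p(x)-\tilde p(y)|\le K\|x-y\|^s$ and $K\le C$. For $s>0$, truncate McShane's extension; for $s=0$, extend by $\underline p$. Define $\tilde\nu_x,\tilde Z,\tilde D,\tilde b$ from the measure $\tilde p\,dx$ in place of $P$. Put $a(x):=(\omega_d\tilde p(x))^{-1/d}$, which is $s$-H\"older. Let $\nu_x^0$ be the uniform law on $B(x,\eps a(x))$, whose density there is $\eps^{-d}\tilde p(x)$.

After enlarging $C_0$, both $\tilde\nu_x$ and $\nu_x^0$ are carried by $B(x,C_0\eps)$. Set $\varrho(x):=\eps^{-d}|B(x,C_0\eps)\setminus\X|$. Lemma~\ref{tv} gives
\begin{equation}\label{comp}
\|\nu_x-\tilde\nu_x\|_{TV}\le C\varrho(x)\quad(x\in\X),\qquad \|\tilde\nu_x-\nu_x^0\|_{TV}\le CK\eps^s\quad(x\in\R^d).
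\end{equation}
Since $\nu_x^0$ has mean $x$, it follows that
\begin{gather}
\|\tilde Z\|\le CK\eps^{1+s},\qquad \Big|\tilde D-\frac d{d+2}\,\eps^2a^2\Big|\le CK\eps^{2+s}\qquad\text{on }\R^d,\label{frozen}\\
\|Z(x)\|\le C\eps^{1+s}+C\eps\varrho(x)\qquad\text{on }\X.\label{drift}
\end{gather}
By Fubini's theorem and (G),
\begin{equation}\label{rho}
\int\varrho\,dQ=\eps^{-d}\int_{\|u\|\le C_0\eps}Q(\{x:x+u\notin\X\})\,du\le C\eps .
\end{equation}
Hence $|b-\tilde b|\le C\eps^{1+\min\{\alpha,1\}}\le C\Rt(\eps)$.

\emph{Step 2: freezing the density.} Let $R(x,z):=g(z)-g(x)$ if $\alpha\le1$, and $R(x,z):=g(z)-g(x)-\nabla g(x)\cdot(z-x)$ if $\alpha>1$. Then $|R(x,z)|\le C\|z-x\|^\alpha$. Integrating $R$ against $\tilde\nu_x-\nu_x^0$ and using \eqref{comp}, we get
\begin{equation}\label{split}
\tilde b=b_1+b_2+O(K\eps^{\alpha+s}),
\end{equation}
where
\[
b_1:=\int q\,\nabla g\cdot\tilde Z\,dx,\qquad b_2:=\iint\big(g(z)-g(x)\big)\,d\nu_x^0(z)\,dQ(x),
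\]
and $b_1$ is omitted if $\alpha\le1$. The error term is $O(\Rt(\eps))$.

To bound $b_1$ and $b_2$ we need the regularity of $q$ on all of $\R^d$. Separate the points $x$ for which both $x$ and $x+u$ lie in $\X$ from the others. Then (H) and (G) give, for $\rho\le C_0$ and $\|u\|\le1$,
\begin{equation}\label{modq}
w(q,\rho)\le C\rho^t,\qquad \|q(\cdot+u)-q\|_2^2\le C(\|u\|^{2t}+\|u\|).
\end{equation}

\emph{Step 3: the term $b_1$.} Let $\alpha>1$ and $F:=q\nabla g$. Then $w(F,\rho)\le C\rho^{\min\{t,\alpha-1\}}$. By Lemma~\ref{grad}, $b_1=-\frac12\int F\cdot\nabla\tilde D$.

By \eqref{frozen}, the function $G:=\tilde D/\eps^2$ is $C\eps^{s-1}$-Lipschitz, and it lies within $C\eps^s$ of an $s$-H\"older function. Use the first fact for $\|x-y\|\le\eps$ and the second for $\|x-y\|>\eps$. They give $|G(x)-G(y)|\le C\|x-y\|^s$. Lemma~\ref{young} then yields
\[
|b_1|\le C\eps^2\Lambda(s,\min\{t,\alpha-1\}).
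\]

\emph{Step 4: the term $b_2$.} Put $f_u(x):=\eps^{-d}q(x)\tilde p(x)\one\{\|u\|\le\eps a(x)\}$. Then $\int\|f_u\|_1du=1$, and $f_u=0$ for $\|u\|>C_0\eps$. Since $f_u=f_{-u}$,
\[
b_2=\frac12\iint f_u(x)\big(g(x+u)+g(x-u)-2g(x)\big)\,dx\,du.
\]
For $\|y\|\le\rho$, the difference $|f_u(x+y)-f_u(x)|$ is at most
\[
C\eps^{-d}\Big(|q(x+y)-q(x)|+q(x)\rho^s+q(x)\one\big\{\big|\|u\|-\eps a(x)\big|\le C\eps\rho^s\big\}\Big).
\]
Integrate in $x$, take the supremum in $y$, and integrate over $\|u\|\le C_0\eps$. This gives
\begin{equation}\label{modf}
\int w(f_u,\rho)\,du\le C\rho^{\min\{s,t\}}\qquad(\rho\le C_0).
\end{equation}

If $\alpha\le1$, a change of variables and \eqref{modf} give
\[
|b_2|=\frac12\Big|\iint\big(f_u(x+u)-f_u(x)\big)\big(g(x+u)-g(x)\big)\,dx\,du\Big|\le C\eps^{\alpha+\min\{s,t\}}\le C\Rt(\eps).
\]

If $\alpha>1$, we write $g(x+u)+g(x-u)-2g(x)=u\cdot\nabla G_u(x)$, where
\[
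G_u(x):=\int_0^1\big(g(x+vu)-g(x-vu)\big)\,dv=\int_0^1\int_{-v}^vu\cdot\nabla g(x+v'u)\,dv'\,dv.
\]
The first expression shows that $G_u$ is $C\eps^{\alpha-1}$-Lipschitz. The second shows that it is $(\alpha-1)$-H\"older with constant $C\eps$. We apply Lemma~\ref{young} to $f_u$ and $G_u/(C\eps)$, with $\sigma=\alpha-1>0$. The bounds used in that case are linear in $\|f_u\|_1$ and $w(f_u,\cdot)$, so we may integrate them in $u$. By \eqref{modf},
\[
|b_2|\le C\eps^2\Lambda(\alpha-1,\min\{s,t\}).
\]

Both pairs $(\sigma,\tau)$ met in Steps 3 and 4 satisfy $1+\sigma+\tau\ge\theta$. A logarithm appears in $\Lambda$ only if $\sigma+\tau=1$ and $0<\sigma<1$. In that case $\theta\le2$, and $s$ or $\alpha$ is not an integer. So $\eps^2\Lambda(\sigma,\tau)\le C\Rt(\eps)$ in all cases, which proves $|b(\eps)|\le C\Rt(\eps)$.

Lemma~\ref{mix} now gives $|\E[B_n]|\le C\Rt(\eps_n)$. In the logarithmic case we use $T^2\log(e/T)\le T^2\log(e/\eps_n)+\eps_n^2$.

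\emph{Step 5: fluctuations.} If $\alpha\le1$, Lemma~\ref{es} with $\Phi=qR$ gives $\Var(B_n)\le C\eps_n^{2\alpha}/n$.

Let $\alpha>1$. Let $F_n$ be the convolution of $F=q\nabla g$ with a smooth kernel rescaled to $B(0,\eps_n)$. The empirical case of Lemma~\ref{grad} gives $\int F_n\cdot\hat Z=\frac12\int\hat D\dv F_n$. Thus $B_n=\int k^{-1}\sum_{i\in I_k(x)}\Phi(x,X_i)\,dx$, with
\[
\Phi(x,z):=q(x)R(x,z)+(F-F_n)(x)\cdot(z-x)+\tfrac12\dv F_n(x)\,\|z-x\|^2 .
\]
We also have
\[
\|F-F_n\|_2+\eps_n\|\dv F_n\|_2\le C\sup_{\|u\|\le\eps_n}\|F(\cdot+u)-F\|_2 .
\]
Applying Lemma~\ref{es} to each of the three terms of $\Phi$, we obtain
\begin{equation}\label{var}
\Var(B_n)\le\frac Cn\Big(\eps_n^{2\alpha}+\eps_n^2\sup_{\|u\|\le\eps_n}\|q(\cdot+u)-q\|_2^2\Big).
\end{equation}
This inequality uses only (X1)--(X3) and the bound on $\|g\|_{C^\alpha}$. By \eqref{modq}, its right side is at most $C(\eps_n^{2\min\{\alpha,1+t\}}+\eps_n^3)/n$. Finally, $\eps_n^3/n\le\eps_n^{3+d}\le\Rt(\eps_n)^2$. \qed

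\subsection{Proof of Theorem \ref{lower}}

Let $\chi(x):=\pi^{-d}\prod_i\cos^2(x_i/2)\one\{|x_i|\le\pi\}$, a $C^1$ probability density. Polynomial choices of $g$ below are cut off outside a neighbourhood of $\X$, which does not change $B_n$.

Take first $p$ uniform, $q=\chi$ and $g(x)=\|x\|^2$. Then $b(\eps)=c\eps^2$ for small $\eps$, so $\E[B_n]\ge c\eps_n^2$ for small $\eps_n$ by Lemma~\ref{mix}. This settles the first bound when $\Rt(\eps)=\eps^2$.

\emph{Step 1: three examples.} Let $\xi_*=4^J$ with $J\ge1$. Let $\Xi$ be either $\{\xi_*\}$ (the single case) or $\{4,4^2,\dots,4^J\}$ (the lacunary case). Set
\[
W_\gamma(x):=\sum_{\xi\in\Xi}\xi^{-\gamma}\cos(\xi x_1),\qquad W'_\gamma(x):=\sum_{\xi\in\Xi}\xi^{-\gamma}\sin(\xi x_1).
\]
The lacunary case is used only with non-integer $\gamma$. In both cases these functions are bounded and $\gamma$-H\"older, uniformly in $J$. Their derivatives of order $j\ge\gamma$ are $O(\xi_*^{j-\gamma})$.

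Take $\tilde p$ proportional to $(1+U)^{-d/2}$ with $\int_\X\tilde p=1$. Put $p=\tilde p\one_\X$ and $q=\chi(1+V)$, with one of the following choices.
\[
\begin{array}{lllll}
\text{(a)}&U=0,&V=\lambda W_t,&g=W_\alpha,&\vartheta=\alpha+t;\\
\text{(b)}&U=\lambda W_s,&V=0,&g=W_\alpha,&\vartheta=\alpha+s;\\
\text{(c)}&U=\lambda W_s,&V=\lambda_0W'_t,&g=x_1,&\vartheta=1+s+t.
\end{array}
\]
Here $0<\lambda\le\lambda_0$, and $\lambda_0$ is a constant small enough that $|U|,|V|\le1/2$. We only use examples with $\vartheta\le2$. Note that $a^2=a_0^2(1+U)$, where $a_0$ is bounded above and below.

The first marginal of $\chi$ is $(1+\cos x_1)/(2\pi)$ on $[-\pi,\pi]$, and $\xi\pm\xi'\ne\pm1$ for $\xi,\xi'\in\Xi$. So the functions $1$, $\cos(\xi x_1)$ and $\sin(\xi x_1)$ are orthogonal in $L^2(\chi)$, and their pairwise products integrate to zero against $\partial_1\chi$. In particular $\int q=1$. The assumptions hold with constants independent of $J$ and $\lambda$.

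\emph{Step 2: expansion of $b$.} We claim that, for all $\eps\in(0,1]$,
\begin{equation}\label{exb}
b(\eps)=\frac{\eps^2\mathcal J}{2(d+2)}+O\big(\lambda\eps^3\xi_*^{3-\vartheta}+\lambda\eps^4\xi_*^{4-\vartheta}+\eps^{d+3}\big),
\end{equation}
where $\mathcal J:=\int a^2\big(d\,\nabla q\cdot\nabla g+(d+1)q\Delta g\big)dx$.

We have $b=\tilde b$ when $C_0\eps<4-\pi$, so $b-\tilde b=O(\eps^{d+3})$. Next we use \eqref{frozen} and \eqref{split} with the exponents $2$ for $g$ and $1$ for $\tilde p$, keeping track of $K=\|\nabla\tilde p\|_\infty$. Since $b_1=\frac12\int\tilde D\dv(q\nabla g)$, this gives
\[
\tilde b=\frac{d\,\eps^2}{2(d+2)}\int a^2\dv(q\nabla g)+b_2+O\big(K\eps^3(\|\nabla^2g\|_\infty+\|\dv(q\nabla g)\|_1)\big).
\]
In (a), $K=0$. In (b) and (c), $K\le C\lambda\xi_*^{1-s}$, and the sum of the two norms is $O(\xi_*^{2-\alpha})$ and $O(\xi_*^{1-t})$ respectively. The error is therefore $O(\lambda\eps^3\xi_*^{3-\vartheta})$.

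In (c), $b_2=0$ and $\Delta g=0$, so \eqref{exb} holds. For (a) and (b), note that the mean of $\cos(\xi z_1)$ over $B(x,r)$ is
\[
\cos(\xi x_1)\Big(1-\frac{\xi^2r^2}{2(d+2)}+\phi(\xi r)\Big),\qquad\text{with }|\phi(y)|\le y^4,\quad|\phi'(y)|\le y^3 .
\]
Since $\int\chi\cos(\xi x_1)=0$, we obtain
\[
b_2=\frac{\eps^2}{2(d+2)}\int a^2q\Delta g+\sum_{\xi\in\Xi}\xi^{-\alpha}\int f_\xi\cos(\xi x_1),\qquad f_\xi:=\phi(\xi\eps a)q-\phi(\xi\eps a_0)\chi .
\]
The function $f_\xi$ is supported in $[-\pi,\pi]^d$. It is $(\vartheta-\alpha)$-H\"older with constant $C\lambda(\xi\eps)^4$. Translation by $\pi/\xi$ in $x_1$ changes the sign of the cosine, so
\[
\Big|\int f_\xi\cos(\xi x_1)\Big|\le\tfrac12w(f_\xi,\pi/\xi)\le C\lambda(\xi\eps)^4\xi^{\alpha-\vartheta}.
\]
Summing over $\xi$ proves \eqref{exb}.

\emph{Step 3: the mean.} Put $\Sigma:=\sum_{\xi\in\Xi}\xi^{2-\vartheta}$. Integration by parts and orthogonality show that $\mathcal J/(\lambda a_0^2\Sigma)$ equals $-1/2$ in (a), $-(d+1)/2$ in (b), and $d\lambda_0/2$ in (c). By \eqref{exb} and Lemma~\ref{mix},
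\[
|\E[B_n]|\ge\lambda\eps_n^2\Big(c\,\Sigma-C\xi_*^{2-\vartheta}\big(\eps_n\xi_*+\eps_n^2\xi_*^2\big)\Big)-C\eps_n^{d+3}.
\]
Choose $J$ so that $\eps_n\xi_*\in(\delta/4,\delta]$, where $\delta$ is a small constant. Since $\Sigma\ge\xi_*^{2-\vartheta}$, we get
\begin{equation}\label{low}
|\E[B_n]|\ge c\lambda\eps_n^2\Sigma-C\eps_n^{d+3}.
\end{equation}

Take $\lambda=\lambda_0$. If $\theta<2$, use the single case of an example with $\vartheta=\theta$. Then $\eps_n^2\Sigma\ge c\eps_n^\theta$.

Now let $\theta=2$ and $(\alpha,s,t)\notin\mathbb Z^3$, which forces $\alpha>1$. If $\alpha<2$, then $s,t\ge2-\alpha>0$, so any example with $\vartheta=2$ involves only non-integer exponents. If $\alpha=2$, then $s+t=1$ with $0<s<1$, and we take (c). In both situations the lacunary case gives $\Sigma=J\ge c\log(e/\eps_n)$. This proves the first bound of the theorem.

\emph{Step 4: the second moment.} It remains to obtain the term $\eps_n^{2\min\{\alpha,1+t\}}/n$. Use the single case of (b) or (c) with $s$ replaced by $0$, so that $\vartheta=\min\{\alpha,1+t\}$. Take $\lambda=\lambda_0n^{-1/2}\ge\lambda_0\eps_n^{d/2}$. By \eqref{low}, $|\E_p[B_n]|\ge c\,n^{-1/2}\eps_n^\vartheta$ for small $\eps_n$.

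Let $p_\circ$ be the uniform density on $\X$. Then $|p/p_\circ-1|\le C\lambda$. As a function of $X_1,\dots,X_n$, the variable $B_n$ does not depend on $p$. The Cauchy--Schwarz inequality gives
\[
\E_p[B_n]^2\le(1+C\lambda^2)^n\,\E_{p_\circ}[B_n^2]\le C\,\E_{p_\circ}[B_n^2].
\]
The triple $(p_\circ,q,g)$ satisfies (H) for every $s$, which completes the proof. \qed

\subsection{Proof of Theorem \ref{expansion}}

The measure $|Dq|$ is carried by $\X$, and $\dv(q\nabla g)=\nabla g\cdot Dq+q\Delta g\,dx$. Taylor's formula, Lemma~\ref{grad} and an integration by parts give, for almost every sample,
\[
|B_n|\le C\int\hat\tau_k(x)^2\,d(Q+|Dq|)(x).
\]
Minkowski's inequality and Lemma~\ref{mix} yield $\E[B_n^2]\le C\eps_n^4$. The variance bound follows from \eqref{var}, since $\|q(\cdot+u)-q\|_2^2\le\bar q\,|Dq|(\R^d)\|u\|$.

In the same way, with $R$ the Taylor remainder used above,
\[
b(\eps)=\frac12\int D\,(\nabla g\cdot Dq+q\Delta g\,dx)+\iint R(x,z)\,d\nu_x(z)\,dQ(x).
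\]
We have $D(x)=\eps^{-d}\int_0^{\eps^d}r_{v^{1/d}}(x)^2\,dv$. Hence $D/\eps^2\le C_0^2$ on $\X$, and
\[
D(x)/\eps^2\to\frac d{d+2}(\omega_dp^*(x))^{-2/d}
\]
at every $x\in\X$ where $p^*(x)$ exists.

At a Lebesgue point $x\in\X$ of $p$, Lemma~\ref{tv} shows that $\nu_x$ is within $o(1)$, in total variation, of the uniform law on $B(x,\eps(\omega_dp(x))^{-1/d})$. Therefore
\[
\eps^{-2}\int R(x,z)\,d\nu_x(z)\to\frac{(\omega_dp(x))^{-2/d}\Delta g(x)}{2(d+2)},
\]
and the left side is bounded on $\X$.

By dominated convergence, $b(\eps)/\eps^2$ is bounded and tends to $\mathcal C(p,q,g)$. For each $\delta>0$, $\E[T^2\one\{T>\delta\}]\le C\eps_n^3/\delta$. So $\E[b(T)]=\mathcal C(p,q,g)\E[T^2]+o(\eps_n^2)$. It remains to note that
\[
\E[T^2]=\frac{\Gamma(k+1+2/d)\,\Gamma(n+1)}{\Gamma(k+1)\,\Gamma(n+1+2/d)}.\qquad\qed
\]

\subsection{Proof of Corollary \ref{mse}}

Let $A_i:=\{x:i\in I_k(x)\}$. Given $X_1,\dots,X_n$, the variable $\hat e(h)-e(h)$ has mean $B_n$, and its variance is at most
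\[
\frac{\bar\sigma^2+\sup g^2}m+\bar\sigma^2\sum_i\frac{Q(A_i)^2}{k^2}.
\]
By Lemma~\ref{es} with $\gamma=0$, the last sum has expectation $O(1/n)$. Theorem~\ref{upper} concludes. \qed

\subsection{Proof of Theorem \ref{ate}}

Let $N_w$ be the size of group $w$. The decomposition of Abadie and Imbens (2006) reads
\begin{align*}
\hat\mu-\mu={}&\frac1N\sum_i\big(g_1(X_i)-g_0(X_i)-\mu\big)+\frac{N_0}N\hat B^{(1)}-\frac{N_1}N\hat B^{(0)}\\
&+\frac1N\sum_i(2W_i-1)\Big(1+\frac{M_i}k\Big)\big(Y_i-g_{W_i}(X_i)\big).
\end{align*}
Here $\hat B^{(w)}$ is $B_n$ for $g=g_w$, with group $w$ as the source sample and the empirical law of group $1-w$ in place of $Q$.

We condition on $(W_i)_{i\ge1}$, so that $N_w/N\to p_w$ almost surely. Fix $w$, and put $n=N_w$, $m=N_{1-w}$, $p=f_w$ and $q=f_{1-w}$. By Lemma~\ref{mix}, $\E[(\hat B^{(w)}-B_n)^2]\le C\eps_n^{2\min\{\alpha,1\}}/m$. By Step 5 of the proof of Theorem~\ref{upper}, $\Var(B_n)=o(1/n)$. Thus $\hat B^{(w)}=\E[B_n]+o_P(N^{-1/2})$.

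Theorem~\ref{upper} bounds $\E[B_n]$. In the smooth case, $f_0,f_1\in BV(\R^d)$, and Theorem~\ref{expansion} gives its expansion.

For the last sum we use the consistency of the matching weights, due to Lin, Ding and Han (2023). We give a proof under the present assumptions. Relabel the source group as $X_1,\dots,X_n$, and condition on $X_1=z$, a Lebesgue point of $p$ and $q$ in $\X$. Put $J(u):=\one\{z+\eps_nu\in A_1\}$. Then
\[
\frac nkQ(A_1)=\int q(z+\eps_nu)J(u)\,du .
\]
The event $J(u)=1$ says that fewer than $k$ of $X_2,\dots,X_n$ lie in $B(z+\eps_nu,\eps_n\|u\|)$. This count is binomial, with mean asymptotic to $k\omega_dp(z)\|u\|^d$. Since $k\to\infty$, we get $J(u)\to\one\{\omega_dp(z)\|u\|^d<1\}$ in $L^2$, for almost every $u$.

If $z+\eps_nu\in\X$, Lemma~\ref{mix} applied to $X_2,\dots,X_n$ gives $\E[J(u)]^{1/2}\le C(1+\|u\|)^{-d-1}$. By Minkowski's inequality and dominated convergence, $\frac nkQ(A_1)\to q(z)/p(z)$ in $L^2$, with a bound uniform in $z$.

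Given the source group, $M_1$ is binomial with parameters $m$ and $Q(A_1)$. The conditional variance of $M_1/k$ thus has mean at most $m/(nk)\to0$. Therefore
\[
1+\frac{M_1}k-\frac{p_0f_0(X_1)+p_1f_1(X_1)}{p_wf_w(X_1)}\to0\quad\text{in }L^2 .
\]
The last fraction is $1/\eta(X_1)$ if $w=1$, and $1/(1-\eta(X_1))$ if $w=0$. Given all covariates and treatments, the residuals are independent and centred, with bounded variances. Replacing the weights by their limits thus changes the last sum by $o_P(N^{-1/2})$. The ordinary central limit theorem applies to the $\psi_i$. \qed

\subsection{Proof of Theorem \ref{geom}}

Statement (i) implies (ii), because $(\X+u)\setminus\X$ lies in the outer tube of width $\|u\|$. Under (ii), the computation \eqref{rho} gives $\int\varrho\,dQ\le C\eps^\kappa$. Taylor's formula and \eqref{drift} then give
\[
|b(\eps)|\le C\eps^2+C\int\|Z\|\,dQ\le C\eps^{1+\kappa},
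\]
which proves (iii). Clearly (iii) implies (iv).

Assume (iv). Let $\bar Z_n(x)$ be the expectation of $Z(x)$ at the random scale $\eps=T$. For $g(x)=x_i$, $\E[B_n]$ is the $i$th coordinate of $\int q\bar Z_n$. Every element of $L^\infty(\X)$ is a linear combination of bounded densities. By the Banach--Steinhaus theorem,
\begin{equation}\label{bs}
\int_\X\|\bar Z_n(x)\|\,dx\le C\eps_n^{1+\kappa}.
\end{equation}

For small $\rho$, let $S_\rho:=\{y:\rho<\dist(y,\X)\le2\rho\}$. Take $y\in S_\rho$, a nearest point $x_y\in\X$, and $\mathbf v:=(x_y-y)/\|x_y-y\|$. For $z\in\X$, the inequality $\|z-y\|\ge\|x_y-y\|$ gives
\[
\mathbf v\cdot(z-x_y)\ge-\|z-x_y\|^2/(2\rho).
\]
Let $x\in\X\cap B(x_y,\delta)$. On the support of $\nu_x$, the negative part of $\mathbf v\cdot(z-x)$ is therefore at most $\delta+(\delta+C_0\eps)^2/(2\rho)$.

The measure $\nu_x$ is carried by $B(x,C_0\eps)$ and has density at most $\bar p\eps^{-d}$. For a small constant $c$, it gives mass at most $1/2$ to the slab $\{|\mathbf v\cdot(z-x)|\le c\eps\}$. So $\int|\mathbf v\cdot(z-x)|\,d\nu_x\ge c\eps/2$. Subtract twice the negative part and average over $\eps=T$. We find
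\[
\mathbf v\cdot\bar Z_n(x)\ge c_1\eps_n-2\delta-C(\delta^2+\eps_n^2)/\rho,
\]
with a constant $c_1\in(0,1)$. Choose $\delta=c_1\eps_n/8$, and choose $n$ with $\eps_n\in[c_2\rho/2,c_2\rho]$ for a small constant $c_2$. Then $\|\bar Z_n\|\ge c_1\eps_n/2$ on $\X\cap B(x_y,\delta)$.

Let $y_1,\dots,y_M$ be a maximal $6\rho$-separated subset of $S_\rho$. The balls $B(x_{y_j},\delta)$ are disjoint. By (X2) and \eqref{bs}, $M\rho^{d+1}\le C\rho^{1+\kappa}$. By maximality, $|S_\rho|\le CM\rho^d\le C\rho^\kappa$. Since $\X$ is closed, the outer tube of width $r$ is the union of the sets $S_{2^{-j}r}$, $j\ge1$. Summing over $j$ gives (i). \qed

\subsection{Proof of Proposition \ref{thin}}

\emph{Upper bound.} Take $C_0^d=2/(\omega_d\underline p)$. Let $\mathcal B$ be the set of $x\in\X$ such that more than half of $B(x,C_0\eps)$ lies outside $\X$. By \eqref{rho}, $Q(\mathcal B)\le C\eps$. On $\X\setminus\mathcal B$ we have $r_\eps\le C_0\eps$, so \eqref{drift} holds there. These points contribute $O(\eps^2)$ to $b(\eps)$.

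For $\rho\le\diam\X$, cover $\X$ by $C\rho^{-d}$ cubes of diameter $\rho$. A cube containing a point with $r_\eps>\rho$ has $P$-mass less than $\eps^d$. Since $Q\le CP$, we get $Q(r_\eps>\rho)\le C\eps^d\rho^{-d}$. The contribution of $\mathcal B$ is thus at most
\[
C\int_{\mathcal B}r_\eps\,dQ\le C\int_0^{\diam\X}\min\{\eps,\eps^d\rho^{-d}\}\,d\rho\le C\eps^{2-1/d}.
\]
Lemma~\ref{mix} concludes.

\emph{Lower bound.} Let $M$ be a large constant and $\ell:=\eps_n^{1-1/d}$. For each $y\in\ell\mathbb Z^d\cap[0,1]^d$, take two cubes. The small one has centre $y$ and side $\eps_n/M$. Its large partner has centre $y+\ell e_1/4$ and side $M\eps_n$.

Let $\X$ be the union of these cubes and $[-3,-2]^d$. There are of order $\eps_n^{1-d}$ cubes, so their total surface area is bounded, and $|\X|\le2$ for small $\eps_n$. Let $P$ be uniform on $\X$ and $g(x)=x_1$. Let $Q$ be uniform on the union of the small cubes and $[-2.6,-2.4]^d$. The assumptions and (A) hold with uniform constants.

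Let $x$ lie in a small cube, and consider the first coordinate $Z_1(x)$ at scale $T$. If $T\le M\eps_n/2$, then $\nu_x$ is carried by that cube and its partner, so $Z_1(x)\ge-\eps_n$. If moreover $T\ge2\eps_n/M$, the partner carries at least half of $\nu_x$, so $Z_1(x)\ge\ell/20$.

If $T>M\eps_n/2$, counting the large cubes in a ball gives $|Z_1(x)|\le r_T(x)\le C\ell T/(M\eps_n)$, with $C$ depending only on $d$. Hence
\[
\E[Z_1(x)]\ge\frac\ell{20}\,\Pb\Big(\frac{2\eps_n}M\le T\le\frac{M\eps_n}2\Big)-\eps_n-\frac{C\ell}M .
\]
By Lemma~\ref{mix} and the Paley--Zygmund and Markov inequalities, the probability is bounded below for large $M$. So $\E[Z_1(x)]\ge c\ell$ for large $M$ and small $\eps_n$.

The small cubes have total $Q$-mass of order $\eps_n$. On $[-2.6,-2.4]^d$ we have $Z=0$ unless $T\ge c$, so this cube contributes $O(\eps_n^3)$. Therefore $\E[B_n]\ge c\eps_n\ell=c\eps_n^{2-1/d}$. \qed

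\appendix
\section*{Appendix}

\begin{lemma}\label{mix}
Let $T^d$ follow the $\mathrm{Beta}(k+1,n-k)$ distribution. If $P$ has a density and $g$ is bounded, then $\E[B_n]=\E[b(T)]$. For every $\gamma>0$,
\[
c_\gamma\eps_n^\gamma\le\E[T^\gamma]\le C_\gamma\eps_n^\gamma .
\]
Under (X1)--(X3), we also have $\E[\hat\tau_{k+1}(x)^\gamma]\le C_\gamma\eps_n^\gamma$ whenever $\dist(x,\X)\le\eps_n$.
\end{lemma}

\begin{proof}
Fix $x$ and put $u(z):=P(B(x,\|z-x\|))$. The variables $u(X_i)$ are i.i.d.\ uniform. Given $X_1=z$, the event $1\in I_k(x)$ has probability $\Pb(S>u(z))$, where $S\sim\mathrm{Beta}(k,n-k)$ is the $k$th smallest of $n-1$ uniform variables. The density of $T^d$ at $v$ is $nv/k$ times that of $S$. Hence
\begin{align*}
\E\Big[\frac1k\sum_{i\in I_k(x)}g(X_i)\Big]&=\frac nk\int g(z)\,\Pb(S>u(z))\,dP(z)\\
&=\E\Big[T^{-d}\int g(z)\one\{u(z)<T^d\}\,dP(z)\Big].
\end{align*}
The last expression is the expectation of $\int g\,d\nu_x$ at $\eps=T$, which proves the first claim.

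For an integer $j\ge1$, $\E[T^{dj}]=\prod_{i=1}^j\frac{k+i}{n+i}$ lies between $(k/n)^j$ and $(j+1)!\,(k/n)^j$. H\"older's inequality gives the other exponents.

Finally, $P(B(x,\hat\tau_{k+1}(x)))$ has the law of $T^d$. For $x\in\X$, $\hat\tau_{k+1}(x)$ is thus stochastically smaller than $C_0T$. Nearby points follow because $\hat\tau_{k+1}$ is $1$-Lipschitz.
\end{proof}

\begin{lemma}[Chazal, Cohen-Steiner and M\'erigot, 2011]\label{grad}
The function $D$ is locally Lipschitz, and $\nabla D=-2Z$ almost everywhere. The same holds for $(\tilde D,\tilde Z)$, and for
\[
\hat D(x):=\frac1k\sum_{i\in I_k(x)}\|X_i-x\|^2,\qquad \hat Z(x):=\frac1k\sum_{i\in I_k(x)}(X_i-x).
\]
\end{lemma}

\begin{proof}
The measure $\nu_y$ minimises $\int\|z-y\|^2d\nu$ among probability measures $\nu\le\eps^{-d}P$. Testing with $\nu_x$ gives, for all $x$ and $y$,
\[
D(y)\le D(x)-2Z(x)\cdot(y-x)+\|y-x\|^2 .
\]
So $D-\|\cdot\|^2$ is concave, and $\nabla D=-2Z$ wherever $D$ is differentiable. In the other two cases, replace $\eps^{-d}P$ by $\eps^{-d}\tilde p\,dx$ or by $k^{-1}\sum_i\delta_{X_i}$.
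\end{proof}

\begin{lemma}\label{tv}
Let $B_1,B_2$ be concentric balls, and let $f_1,f_2\ge0$ satisfy $\int_{B_1}f_1=\int_{B_2}f_2<\infty$. Then
\[
\|f_1\one_{B_1}-f_2\one_{B_2}\|_1\le2\int_{B_1\cap B_2}|f_1-f_2| .
\]
\end{lemma}

\begin{proof}
We may assume that $B_1\subset B_2$. Then $\int_{B_2\setminus B_1}f_2=\int_{B_1}(f_1-f_2)$.
\end{proof}

The next lemma is a form of the dyadic estimate behind Young's integral.

\begin{lemma}\label{young}
Let $\sigma\in[0,1]$, $\eps\in(0,1]$ and $J:=\lceil\log_2(1/\eps)\rceil$. Let $f\in L^1(\R^d)$, and let $G$ satisfy
\[
|G(x)-G(y)|\le\min\{\|x-y\|^\sigma,\ \eps^{\sigma-1}\|x-y\|\}.
\]
Then
\[
\Big|\int f\,\partial_iG\Big|\le C\Big(\|f\|_1+\sum_{j=0}^J2^{j(1-\sigma)}w(f,2^{-j})\Big).
\]
The left side is also at most $\|f\|_1$ if $\sigma=1$, and at most $\sup_{\rho\le1}w(f,\rho)/\rho$ if $\sigma=0$.

Consequently, if $\|f\|_1\le1$ and $w(f,\rho)\le\rho^\tau$ for $\rho\le1$, then $|\int f\,\partial_iG|\le C\Lambda(\sigma,\tau)$, where
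\[
\Lambda(\sigma,\tau):=\begin{cases}\eps^{\sigma+\tau-1}&\text{if }\sigma+\tau<1,\\ \log(e/\eps)&\text{if $\sigma+\tau=1$ and $0<\sigma<1$},\\ 1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth even probability density supported in $B(0,1/4)$, and put $\varphi_j:=2^{jd}\varphi(2^j\cdot)$. We have
\[
f=\varphi_0*\varphi_0*f+\sum_{j=1}^J(\varphi_j+\varphi_{j-1})*(\varphi_j-\varphi_{j-1})*f+(f-\varphi_J*\varphi_J*f).
\]
Since $\int\partial_i\varphi_j=0$, we have $\|\varphi_j*\partial_iG\|_\infty\le C2^{j(1-\sigma)}$. Moreover, $\|(\varphi_j-\varphi_{j-1})*f\|_1\le2w(f,2^{-j})$. Moving one convolution onto $\partial_iG$ bounds the first term and the sum. The last term has $L^1$ norm at most $w(f,2^{-J})$, while $\|\partial_iG\|_\infty\le\eps^{\sigma-1}\le2^{J(1-\sigma)}$.

The bound for $\sigma=1$ is immediate. For $\sigma=0$, use $|G-G(0)|\le1$ in
\[
\int f\,\partial_iG=\lim_{\rho\to0}\frac1\rho\int\big(f(x-\rho e_i)-f(x)\big)\big(G(x)-G(0)\big)\,dx .
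\]
The last assertion follows by summing a geometric series.
\end{proof}

\begin{lemma}\label{es}
Assume (X1)--(X3). Let $\gamma\ge0$, and let $v\in L^2(\R^d)$ be nonnegative and vanish where $\dist(x,\X)>\eps_n$. Set
\[
\zeta_i:=\frac1k\int v(x)\,\hat\tau_{k+1}(x)^\gamma\,\one\{i\in I_k(x)\}\,dx .
\]
Then $\E\sum_i\zeta_i^2\le C\|v\|_2^2\,\eps_n^{2\gamma}/n$. If $|\Phi(x,z)|\le v(x)\|z-x\|^\gamma$, the same bound holds for the variance of
\[
S:=\int\frac1k\sum_{i\in I_k(x)}\Phi(x,X_i)\,dx .
\]
\end{lemma}

\begin{proof}
Write $\tau=\hat\tau_{k+1}$. The sets $I_k(x)$ and $I_k(y)$ share at most $k$ indices, and none if $\|x-y\|>\tau(x)+\tau(y)$. Thus
\[
\sum_i\zeta_i^2\le\frac1k\iint v(x)v(y)\,\tau(x)^\gamma\tau(y)^\gamma\,\one\{\|x-y\|\le\tau(x)+\tau(y)\}\,dx\,dy .
\]
By Lemma~\ref{mix} and Markov's inequality, the random factor has expectation at most $C\eps_n^{2\gamma}(1+\|x-y\|/\eps_n)^{-d-1}$. Young's convolution inequality then gives the bound $C\|v\|_2^2\,\eps_n^{2\gamma+d}/k$, and $\eps_n^d/k=1/n$.

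Let $S_i$ be $S$ computed without $X_i$. Deleting $X_i$ replaces it by the $(k+1)$th neighbour at the points $x$ with $i\in I_k(x)$, and changes nothing elsewhere. So $|S-S_i|\le2\zeta_i$. The Efron--Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem~3.1) states that $\Var(S)\le\sum_i\E[(S-S_i)^2]$ whenever $S_i$ does not depend on $X_i$. This concludes the proof.
\end{proof}

\end{document}
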